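\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]
\newenvironment{assumption}[1]{\begin{itemize}[leftmargin=70pt]\item[\textbf{(#1)}]}{\end{itemize}}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title{\textsc{A projection approach to multidimensional quadratic BSDEs\\ with an a priori BMO bound}}
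\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Harter and Richou [Electron. J. Probab. \textbf{24} (2019), no.~4], which solves a system of quadratic backward stochastic differential equations (BSDEs) when its Lipschitz truncations are uniformly small in BMO. The solution is the fixed point of the Picard map composed with the Hilbert space projection onto a BMO ball. This construction needs no regularity of the data in $\omega$, and it uses the \textit{a priori} bound for the given data only. When the data have bounded Malliavin derivatives, a shift of the Brownian path shows that $Z$ is bounded.
\end{abstract}

\section{Introduction}

\paragraph{Quadratic Backward Stochastic Differential Equations}
Given a $k$-dimensional Brownian motion $W$, a terminal condition $\xi$ and a generator $f$, we look for adapted processes $Y$ and $Z$, with values in $\R^d$ and $\R^{d\times k}$, such that
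\begin{equation}\label{bsde}
Y_t=\xi+\int_t^T f(u,Y_u,Z_u)\dd u-\int_t^T Z_u\dd W_u,\qquad 0\le t\le T.
\end{equation}
Pardoux and Peng \cite{PP90} solved this problem for Lipschitz generators. Kobylanski \cite{Kob00} solved it for $d=1$, bounded $\xi$ and generators of quadratic growth in $z$. For $d>1$, a quadratic equation with bounded $\xi$ may have no solution \cite{FdR11}, or several bounded ones (see \cite{JZ22} and the recent \cite{Wan26}). Positive results therefore need something more, such as a small terminal condition \cite{Tev08}, a diagonal or triangular generator \cite{HT16,JZ22}, or a Markovian structure with a Lyapunov function \cite{XZ18}.

Harter and Richou \cite{HR19} assume instead that the solutions $(Y^M,Z^M)$ of the equations truncated at height $M$ satisfy a small BMO bound, uniformly in $M$. Following Briand and Elie \cite{BE13}, they prove their theorem in two stages.
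\begin{itemize}[label=$\diamond$,leftmargin=*]
\item For data with bounded Malliavin derivatives, they differentiate the truncated equations and represent the derivatives through a matrix-valued SDE. A reverse H\"older inequality for this SDE then bounds $Z^M$ uniformly in $M$. This gives \cite[Theorem 2.1]{HR19}.
\item General data are approximated by regular ones. The BMO bound is assumed for the approximations as well, and a stability theorem gives convergence. This gives \cite[Theorem 2.3]{HR19}.
\end{itemize}
Jackson and \v Zitkovi\'c \cite{JZ22} and Jackson \cite{Jac22} have developed the linear theory behind this scheme and applied it to other systems. They too construct the solution by differentiating truncated equations.

\paragraph{Our approach}
To explain the idea, let $f=f(z)$ be purely quadratic, and let $\Psi(V)$ be the martingale integrand of $\xi+\int_0^Tf(V_u)\dd u$. By Fefferman's inequality, $\Psi$ is Lipschitz with constant $\theta<1$ for the \emph{Hilbert} norm of $\cH^2$ on a small BMO ball $\cB$. Nothing says that $\Psi$ maps $\cB$ into itself, so one cannot iterate it as in \cite{Tev08}. However, $\cB$ is closed and convex in $\cH^2$. If $\Pi$ is the nearest point projection onto $\cB$, then $\Psi\circ\Pi$ is a contraction of the whole of $\cH^2$, and it has a fixed point $Z$. With $\rho^M$ the truncation map, the \textit{a priori} bound gives $Z^M=\Psi\circ\Pi(\rho^M(Z^M))$, so that
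\[
\|Z^M-Z\|\le\theta\|\rho^M(Z^M)-Z\|\le\theta\|Z^M-Z\|+\theta\|\rho^M(Z)-Z\|.
\]
Hence $Z^M\to Z$. It follows that $Z\in\cB$, and therefore $Z=\Psi(Z)$.

This argument treats general data directly. The estimate that gives the contraction also gives uniqueness and the integrability of $Y$. Applied to a shifted copy of the solution, it bounds $Z$ when the data are regular. We thus obtain both stages of the theorem of Harter and Richou, under weaker assumptions, from one $L^2$ estimate which we prove in full. The matrix-valued SDE, the reverse H\"older inequality, the differentiability theorem for BSDEs and the approximation by Malliavin differentiable data are not needed. We do not revisit the diagonal variant \cite[Theorem 2.2]{HR19} or the applications given there.

Several ingredients come from earlier work. Lemma \ref{lem:classical} and its proof are classical \cite{Gar73,Kaz94}. The use of Fefferman's inequality to get a contraction for BSDEs with given BMO Lipschitz coefficients is due to Delbaen and Tang; Proposition \ref{prop:linear} is an $L^2$ version of the estimate behind \cite[Theorem 2.2]{DT10}, with smaller constants. The display above is the usual argument for the convergence of fixed points of contractions \cite{Nad68}. Bounds on $Z$ in terms of Malliavin derivatives of the data appear in \cite{BE13,CN14}. Cameron--Martin shifts of BSDEs are used in \cite{MPR17}, and Geiss and Ylinen \cite{GY21} control $Z$ on a short interval by perturbing $W$ there. The way we recover $Z$ from $Y$ is borrowed from time discretisation \cite{BT04}. To our knowledge, the projection argument is new, and so is the fact that the \textit{a priori} bound for the given data alone implies existence.

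\paragraph{Structure of the paper}
This section ends with the notations and the standing assumption. The results are stated in Section 2. Section 3 establishes the linear estimate. Section 4 proves the two theorems, and Section 5 deduces the statements of \cite{HR19} from them.

\subsection{Notations}

\begin{itemize}[label=$\diamond$,leftmargin=*]
\item We fix $T>0$, and $(\cF_t)$ is the augmented filtration of $W$. All our objects are functionals of $W$, so we may work on the canonical Wiener space. We write $\E_\tau=\E(\,\cdot\,|\cF_\tau)$, $|\cdot|$ for Euclidean norms and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. All processes are progressively measurable. The Malliavin derivative is $\D=(\D^1,\dots,\D^k)$, with domain $\mathbb D^{1,2}$.

\item \textit{Functional spaces --} For $I=[r,s]\subset[0,T]$ we put
\[
U^*_I=\sup_{t\in I}|U_t|,\qquad [V]_I=\Big(\int_I|V_u|^2\dd u\Big)^{1/2}.
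\]
The space $\cS^p(I)$ consists of the continuous processes with finite norm $\|U_I^*\|_p$, and $\cH^p(I)$ of the processes with finite norm $\|[V]_I\|_p$. On $\cS^2(I)\times\cH^2(I)$ we use the complete norm
\[
\|(U,V)\|_I=\max\big(\|U\|_{\cS^2(I)},\|V\|_{\cH^2(I)}\big).
\]
We drop $I$ from the notation when $I=[0,T]$.

\item \textit{BMO balls --} We denote by $\cB_K(I)$ the set of $\R^{d\times k}$-valued $V\in\cH^2(I)$ such that
\[
\E_\tau\int_\tau^s|V_u|^2\dd u\le K^2\quad\text{for every stopping time $\tau$ with values in $I$.}
\]
This set is convex and contains $0$. It is closed in $\cH^2(I)$, by Fatou's lemma along an almost everywhere convergent subsequence. The least $K$ such that $V\in\cB_K$ is $\|V\|_{BMO}$. The energy inequality \cite{Kaz94} states that
\begin{equation}\label{energy}
\E_r\big([V]_I^{2n}\big)\le n!\,K^{2n},\qquad V\in\cB_K(I),\quad n=1,2,\dots
\end{equation}
\end{itemize}

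\subsection{Framework and standing assumption}

The variable $\xi$ is $\cF_T$-measurable, and $f(\cdot,y,z)$ is progressively measurable for each $(y,z)$. We always assume the following.

\begin{assumption}{H}
We have $\E\big(|\xi|^2+\int_0^T|f(u,0,0)|^2\dd u\big)<\infty$. There are constants $K_y,L_y,K_z,L_z\ge0$ such that, almost surely, for all $t,y,y',z,z'$,
\[
|f(t,y,z)-f(t,y',z')|\le\big(K_y+L_y|z|^2\big)|y-y'|+\big(K_z+L_z(|z|+|z'|)\big)|z-z'|.
\]
\end{assumption}

A \emph{solution} is a pair $(Y,Z)\in\cS^2\times\cH^2$ such that, almost surely, $\int_0^T|f(u,Y_u,Z_u)|\dd u<\infty$ and \eqref{bsde} holds.\footnote{This is the usual convention. Definition 1.1 of \cite{HR19} is printed with $|f|^2$ in place of $|f|$. The two agree when $Z$ is bounded. Otherwise the square would call for fourth powers of $Z$, which the proof in \cite{HR19} does not consider, and we read it as a misprint.}

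For $M\ge0$, let $\rho^M:\R^{d\times k}\to\R^{d\times k}$ be bounded and $1$-Lipschitz, with $\rho^M(z)=z$ for $|z|\le M$. In particular $|\rho^M(z)|\le|z|$. The truncations of \cite{HR19} are of this kind. The generator $f^M(t,y,z)=f(t,y,\rho^M(z))$ is Lipschitz in $(y,z)$. By \cite{PP90}, the BSDE with data $(\xi,f^M)$ has a unique solution, which we denote by $(Y^M,Z^M)$. Smallness will be measured by
\[
\kappa(K)=2L_yK^2+4\sqrt2\,L_zK.
\]

\section{Main results}

\subsection{Existence, uniqueness and boundedness}\label{sec:general}

Our \textit{a priori} assumption concerns the given data only.

\begin{assumption}{BMO}
There is $K\ge0$ with $\kappa(K)<1$ such that $Z^M\in\cB_K$ for all $M$.
\end{assumption}

\begin{theo}[Existence and uniqueness]\label{th:exist}
Assume \textbf{\textup{(H)}} and \textbf{\textup{(BMO)}}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item As $M\to\infty$, $(Y^M,Z^M)$ converges in $\cS^2\times\cH^2$ to a solution $(Y,Z)$ of \eqref{bsde}, and $Z\in\cB_K$.
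\item This is the only solution such that $Z$ has finite BMO norm and $\kappa(\|Z\|_{BMO})<1$.
\item If $|\xi|+\int_0^T|f(u,0,0)|\dd u\in L^p$ for some $p\in(2,\infty)$, then $Y\in\cS^p$.
\end{enumerate}
\end{theo}

Regularity in $\omega$ is needed only to bound $Z$.

\begin{assumption}{D}
There is $\Lambda\ge0$ such that, for all $(t,y,z)$, the variables $\xi$ and $f(t,y,z)$ belong to $\mathbb D^{1,2}$ and
\[
|\D_u\xi|\le\Lambda,\qquad|\D_uf(t,y,z)|\le\Lambda(1+|z|^2),\qquad \mathrm du\otimes\mathrm d\PP\text{-a.e.}
\]
\end{assumption}

\begin{theo}[Boundedness of $Z$]\label{th:bound}
Assume \textbf{\textup{(H)}} and \textbf{\textup{(D)}}. Let $(Y,Z)$ be a solution of \eqref{bsde} with $Z\in\cB_K$ and $\kappa(K)<1$. Then $|Z|\le C\Lambda$ almost everywhere, where $C$ depends only on $k,T,K,K_y,L_y,K_z,L_z$.
\end{theo}

\subsection{The theorem of Harter and Richou}\label{sec:HR}

Fix $m>1$ and put $m^*=m/(m-1)$. The smallness condition of \cite{HR19}, written there as $K<\mathbb B^m(L_y,L_z)$, is
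\begin{equation}\label{HRsmall}
2mL_yK^2+2\sqrt2\,C'_mL_zK<1,\qquad
C'_m=\begin{cases}4\sqrt{2/m}&\text{if }m\le2,\\[2pt]
\big(\frac m{m-1}\big)^{m/2}\big(\frac{m(m-1)}2\big)^2&\text{if }m>2.\end{cases}
\end{equation}
Let $\cZ^m_{BMO}$ be the union of the balls $\cB_K$ over all $K$ satisfying \eqref{HRsmall}.

\begin{assumption}{BMO,m}
There is $K$ satisfying \eqref{HRsmall} such that $Z^M\in\cB_K$ for all $M$.
\end{assumption}

\begin{coro}[{\cite[Theorem 2.1]{HR19}}]\label{co:one}
Under \textbf{\textup{(H)}}, \textbf{\textup{(BMO,m)}} and \textbf{\textup{(D)}}, equation \eqref{bsde} has exactly one solution in $\cS^2\times\cZ^m_{BMO}$, and its component $Z$ is essentially bounded.
\end{coro}

Assumption \textbf{(D)} is contained in the assumptions (Dxi,b) and (Df,b) of \cite{HR19}. Their local Lipschitz condition on $\D f$ is not needed. For general data, their assumptions are the following.

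\begin{assumption}{H$'$}
Assumption \textbf{(H)} holds, and $f(t,y,z)=\mathbf f(\gamma_t,y,z)$ for a process $\gamma\in\bigcap_{p<\infty}\cS^p$ and a deterministic function $\mathbf f$. For some $D\ge0$ and $\delta\in(0,1]$,
\[
|\mathbf f(x,y,z)-\mathbf f(x',y,z)|\le D(1+|z|^2)|x-x'|^\delta.
\]
\end{assumption}
\begin{assumption}{BMO2,m}
We have $\xi\in L^{2m^*}$. The bound in \textbf{(BMO,m)} holds, with a common $K$, whenever $(\xi,\gamma)$ is replaced by a pair $(\xi',\gamma')$ with $\|\xi'\|_{2m^*}\le\|\xi\|_{2m^*}$, $\gamma'\in\cS^\infty$ and $\|\gamma'\|_{\cH^2}\le\|\gamma\|_{\cH^2}$.
\end{assumption}

\begin{coro}[{\cite[Theorem 2.3]{HR19}}]\label{co:two}
Under \textbf{\textup{(H$'$)}} and \textbf{\textup{(BMO2,m)}}, equation \eqref{bsde} has exactly one solution in $\cS^{2m^*}\times(\cH^{m^*}\cap\cZ^m_{BMO})$.
\end{coro}

\section{Generalities about BSDEs with BMO coefficients}\label{sec:linear}

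\subsection{Three classical inequalities}

Parts (ii) and (iii) below are the inequalities of Fefferman and Garsia. We include the proofs because the constants matter.

\begin{lem}\label{lem:classical}
Let $I=[r,s]$, $t\in I$ and $(U,V)\in\cS^2(I)\times\cH^2(I)$. Let $a,b\ge0$ be processes and $\alpha,\beta\ge0$ constants such that $\E_\tau\int_\tau^sa_u\dd u\le\alpha$ and $\E_\tau\int_\tau^sb_u^2\dd u\le\beta^2$ for every stopping time $\tau$ with values in $I$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\E_t\int_t^sa_u|U_u|\dd u\le\alpha\,\E_tU^*_I$.
\item $\E_t\int_t^sb_u|V_u|\dd u\le\sqrt2\,\beta\,\E_t[V]_I$.
\item If $X\in L^2$ and a process $g\ge0$ satisfy $\E_v\int_v^sg_u\dd u\le\E_vX$ for all $v\in I$, then $\|\int_Ig_u\dd u\|_2\le2\|X\|_2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $x>0$ let $\tau_x=\inf\{u\in[t,s]:|U_u|>x\}\wedge s$. Conditioning on $\cF_{\tau_x}$ gives
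\[
\E_t\int_t^sa_u\one_{\{|U_u|>x\}}\dd u\le\E_t\Big(\one_{\{\tau_x<s\}}\int_{\tau_x}^sa_u\dd u\Big)\le\alpha\,\E_t\one_{\{U_I^*>x\}}.
\]
Now integrate over $x$.

(ii) Put $H_u=[V]_{[r,u]}$. With the convention $0/0=0$, we have $\int_I|V_u|^2/H_u\dd u=2H_s$. By the Cauchy--Schwarz inequality, and (i) applied to $b^2$ and $H$,
\[
\Big(\E_t\int_t^sb_u|V_u|\dd u\Big)^2\le\E_t\int_t^sb_u^2H_u\dd u\;\cdot\;\E_t\int_t^s\frac{|V_u|^2}{H_u}\dd u\le2\beta^2(\E_tH_s)^2.
\]

(iii) By monotone convergence we may suppose that $g$ is bounded. Then $G=\int_Ig_u\dd u$ satisfies
\[
\|G\|_2^2=2\,\E\int_Ig_v\Big(\E_v\int_v^sg_u\dd u\Big)\dd v\le2\,\E(GX)\le2\|G\|_2\|X\|_2.\qedhere
\]
\end{proof}

\subsection{The linear estimate}

Fix $K$ with $\kappa(K)<1$. We call a pair of processes $(a,b)$ \emph{admissible on $I$} if
\[
a=K_y+L_y|\zeta|^2,\qquad b=K_z+L_z(|\zeta|+|\zeta'|)\qquad\text{for some }\zeta,\zeta'\in\cB_K(I).
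\]
For such a pair, \textbf{(H)} reads
\begin{equation}\label{lip}
|f(t,y,\zeta_t)-f(t,y',\zeta'_t)|\le a_t|y-y'|+b_t|\zeta_t-\zeta'_t|.
\end{equation}
If $I$ has length at most $h$, then Lemma \ref{lem:classical} applies to $(a,b)$ with $\alpha=K_yh+L_yK^2$ and $\beta=K_z\sqrt h+2L_zK$. We fix $h=T/N$, with the integer $N$ so large that
\[
\theta:=2\alpha+2\sqrt2\,\beta=\kappa(K)+2K_yh+2K_z\sqrt{2h}<1.
\]

\begin{prop}\label{prop:linear}
Let $(a,b)$ be admissible on an interval $I=[r,s]$ of length at most $h$. Let $\eta\in L^2(\cF_s)$, and let $g$ be a process such that
\[
|g|\le a|U|+b|V|+c,
\]
where $(U,V)\in\cS^2(I)\times\cH^2(I)$, $c\ge0$ and $\int_Ic_u\dd u\in L^2$. Then $\int_I|g_u|\dd u\in L^2$, the equation
\[
Y_t=\eta+\int_t^sg_u\dd u-\int_t^sZ_u\dd W_u,\qquad t\in I,
\]
has a unique solution in $\cS^2(I)\times\cH^2(I)$, and
\begin{equation}\label{main}
\|(Y,Z)\|_I\le\theta\|(U,V)\|_I+2\|\eta\|_2+2\Big\|\int_Ic_u\dd u\Big\|_2.
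\end{equation}
\end{prop}

\begin{proof}
Put $X=\alpha U^*_I+\sqrt2\,\beta[V]_I+\int_Ic_u\dd u$. By Lemma \ref{lem:classical} (i) and (ii), $\E_t\int_t^s|g_u|\dd u\le\E_tX$ for $t\in I$. By (iii), $\|\int_I|g_u|\dd u\|_2\le2\|X\|_2$. The martingale representation of $\eta+\int_Ig_u\dd u$ therefore provides the unique solution, and It\^o's isometry gives
\[
\|Z\|_{\cH^2(I)}\le\|\eta\|_2+2\|X\|_2.
\]
Since $|Y_t|\le\E_t(|\eta|+X)$, Doob's inequality gives
\[
\|Y\|_{\cS^2(I)}\le2\|\eta\|_2+2\|X\|_2.
\]
Finally, $2\|X\|_2\le\theta\|(U,V)\|_I+2\|\int_Ic_u\dd u\|_2$.
\end{proof}

\begin{coro}[Conditional estimate]\label{co:cond}
Let $(a,b)$ be admissible on $J=[t,T]$. Suppose that $\E_t\big((U_J^*)^2+[V]_J^2\big)<\infty$ almost surely and that, on $J$,
\[
\mathrm dU_u=-g_u\dd u+V_u\dd W_u,\qquad|g|\le a|U|+b|V|+c,\qquad c\ge0.
\]
Then, with $R=|U_T|+\int_Jc_u\dd u$ and $C_0=\big(4/(1-\theta)\big)^N$,
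\[
|U_t|\le C_0\big(\E_tR^2\big)^{1/2}.
\]
\end{coro}

\begin{proof}
Suppose first that $U_J^*$, $[V]_J$ and $R$ are in $L^2$. Cut $J$ into $N$ equal intervals. On each such interval $[r,s]$, estimate \eqref{main} with $(Y,Z)=(U,V)$ gives
\[
(1-\theta)\|U_r\|_2\le(1-\theta)\|(U,V)\|_{[r,s]}\le2\|U_s\|_2+2\|R\|_2.
\]
Starting from $\|U_T\|_2\le\|R\|_2$, we get $\|U_t\|_2\le C_0\|R\|_2$. In general, multiply $U,V,g,c$ by $\one_A$, where $A\in\cF_t$ is any event on which $\E_t\big((U_J^*)^2+[V]_J^2+R^2\big)$ is bounded. We obtain $\E(\one_A|U_t|^2)\le C_0^2\,\E(\one_AR^2)$ for all such $A$, which proves the claim.
\end{proof}

\section{Existence, uniqueness and boundedness for quadratic BSDEs}

\subsection{Proof of Theorem \ref{th:exist}}

We use the constants $h,\theta,C_0$ of Section \ref{sec:linear}. Let $I=[r,s]$ have length $h$, and suppose that $Y^M_s$ converges in $L^2$ to some $\eta$. This is the case for $s=T$, with $\eta=\xi$.

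\paragraph{Step 1 -- The projected equation.}
Let $\Pi$ be the nearest point projection of the Hilbert space $\cH^2(I)$ onto the closed convex set $\cB_K(I)$. It is $1$-Lipschitz. For $(U,V)\in\cS^2(I)\times\cH^2(I)$, let $\Phi(U,V)$ be the solution $(Y,Z)$ of
\[
Y_t=\eta+\int_t^sf\big(u,U_u,(\Pi V)_u\big)\dd u-\int_t^sZ_u\dd W_u,\qquad t\in I.
\]
It exists by Proposition \ref{prop:linear}, since \eqref{lip} with $(\zeta,\zeta')=(\Pi V,0)$ bounds the integrand by $a|U|+b|\Pi V|+|f(\cdot,0,0)|$. Next, use \eqref{lip} with $(\zeta,\zeta')=(\Pi V,\Pi V')$. Then \eqref{main} yields
\[
\|\Phi(U,V)-\Phi(U',V')\|_I\le\theta\|(U-U',\Pi V-\Pi V')\|_I\le\theta\|(U-U',V-V')\|_I.
\]
So $\Phi$ has a fixed point, which we denote by $(Y,Z)$.

\paragraph{Step 2 -- Removing the projection.}
By \textbf{(BMO)} and $|\rho^M(z)|\le|z|$, the process $\rho^M(Z^M)$ lies in $\cB_K(I)$, so it is fixed by $\Pi$. As $\Pi$ and $\rho^M$ are $1$-Lipschitz, we have, in the norm of $\cH^2(I)$,
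\[
\|\rho^M(Z^M)-\Pi Z\|\le\|\rho^M(Z^M)-Z\|\le\|Z^M-Z\|+\|\rho^M(Z)-Z\|.
\]
Put $\Delta_M=\|(Y^M-Y,Z^M-Z)\|_I$. Subtract the equations for $Y^M$ and $Y$, and use \eqref{lip} with $(\zeta,\zeta')=(\rho^M(Z^M),\Pi Z)$. Then \eqref{main} yields
\[
\Delta_M\le\theta\Delta_M+\theta\|\rho^M(Z)-Z\|_{\cH^2(I)}+2\|Y^M_s-\eta\|_2.
\]
Since $|\rho^M(Z)-Z|\le2|Z|\one_{\{|Z|>M\}}$, dominated convergence shows that $\Delta_M\to0$. The set $\cB_K(I)$ is closed, so $Z\in\cB_K(I)$ and $\Pi Z=Z$. Thus $(Y,Z)$ solves on $I$ the BSDE with generator $f$ and terminal value $\eta$.

We also have $Y^M_r\to Y_r$ in $L^2$, so the argument can be repeated on $[r-h,r]$. After $N$ steps we obtain a solution $(Y,Z)$ of \eqref{bsde} which is the limit of $(Y^M,Z^M)$ in $\cS^2\times\cH^2$. Since $\cB_K$ is closed, $Z\in\cB_K$. This proves (i).

\paragraph{Step 3 -- Uniqueness and integrability.}
Given two solutions as in (ii), use Section \ref{sec:linear} with $K$ equal to the larger of their BMO norms. By \eqref{lip}, Corollary \ref{co:cond} applies to their difference with $R=0$. So their first components coincide, and hence so do their martingale parts.

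For (iii), apply Corollary \ref{co:cond} to $(Y,Z)$ itself, with $(\zeta,\zeta')=(Z,0)$ and $c=|f(\cdot,0,0)|$:
\[
|Y_t|^2\le C_0^2\,\E_t\Big[\Big(|\xi|+\int_0^T|f(u,0,0)|\dd u\Big)^2\Big].
\]
Doob's inequality in $L^{p/2}$ gives $Y\in\cS^p$.\qed

\subsection{Proof of Theorem \ref{th:bound}}

Fix $j\in\{1,\dots,k\}$ and $0\le r<t\le T$, and put $\Delta W=W^j_t-W^j_r$. Let $e_j$ be the $j$th basis vector of $\R^k$. For a random object $F$ and $\e\in(0,1]$, we write
\[
F^\e(\omega)=F\Big(\omega+\e\,e_j\int_0^{\cdot}\one_{(r,t]}(u)\dd u\Big).
\]
The Cameron--Martin theorem states that, for every random variable $F\ge0$,
\begin{equation}\label{CM}
\E F^\e=\E(F\cE_\e),\qquad\cE_\e=\exp\big(\e\Delta W-\tfrac12\e^2(t-r)\big).
\end{equation}
In particular, the shift and its inverse preserve null sets, convergence in probability and each $\cF_u$.

\paragraph{Step 1 -- Shifting the data.}
For $F\in\mathbb D^{1,2}$ we have
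\[
F^\e-F=\int_0^\e G^x\dd x,\qquad\text{where }G=\int_r^t\D^j_uF\dd u
\]
and $G^x$ is the shift of $G$ with parameter $x$. Indeed, this is the chain rule when $F$ is smooth and cylindrical, and both sides are continuous from $\mathbb D^{1,2}$ to $L^1$ by \eqref{CM} and the Cauchy--Schwarz inequality. Hence \textbf{(D)} gives
\begin{equation}\label{shiftdata}
|\xi^\e-\xi|\le\Lambda\e(t-r),\qquad|f^\e(u,y,z)-f(u,y,z)|\le\Lambda\e(t-r)(1+|z|^2).
\end{equation}
By Fubini's theorem and continuity in $(y,z)$, the second bound holds for all $(y,z)$ simultaneously, for almost every $(u,\omega)$.

\paragraph{Step 2 -- Shifting the solution.}
The shift does not change the increments of $W$ after time $t$. It therefore commutes with stochastic integration on $[t,T]$: this is clear for step integrands, and passes to limits in probability. So $(Y^\e,Z^\e)$ satisfies on $[t,T]$ the BSDE with data $(\xi^\e,f^\e)$.

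Since $\cE_\e$ is $\cF_t$-measurable, \eqref{CM} gives $(\E_\tau F)^\e=\E_{\tau^\e}F^\e$ for $F\ge0$ and every stopping time $\tau$ with values in $[t,T]$. Hence $Z^\e\in\cB_K([t,T])$ and $\E_t\sup_{u\ge t}|Y_u^\e|^2<\infty$. By \eqref{lip} and \eqref{shiftdata}, Corollary \ref{co:cond} applies to $(Y^\e-Y,Z^\e-Z)$ with $c=\Lambda\e(t-r)(1+|Z^\e|^2)$. Using \eqref{energy} with $n=2$, we get
\begin{equation}\label{shiftY}
|Y^\e_t-Y_t|\le C_1\e(t-r),\qquad C_1=C_0\Lambda\big(1+T+\sqrt2K^2\big).
\end{equation}

\paragraph{Step 3 -- Recovering $Z$.}
The shift fixes $\cF_r$-measurable variables, so \eqref{CM} gives $\E_r(Y_t^\e-Y_t)=\E_r\big(Y_t(\cE_\e-1)\big)$. As $\e\to0$, $(\cE_\e-1)/\e\to\Delta W$ in $L^2$. Thus \eqref{shiftY} implies
\[
|\E_r(Y_t\,\Delta W)|\le C_1(t-r).
\]
Put $g=f(\cdot,Y,Z)$. By \eqref{lip} and Proposition \ref{prop:linear}, $\int_0^T|g_u|\dd u\in L^2$. Substitute $Y_t=Y_r-\int_r^tg_u\dd u+\int_r^tZ_u\dd W_u$ in the last display. With $Z^{(j)}$ the $j$th column of $Z$, this gives
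\begin{equation}\label{average}
\Big|\E_r\int_r^tZ^{(j)}_u\dd u\Big|\le C_1(t-r)+\E_r\Big(|\Delta W|\int_r^t|g_u|\dd u\Big).
\end{equation}
Now let $t_i=i2^{-n}T$, and let $\bar Z^n$ be equal to $\frac1{t_{i+1}-t_i}\E_{t_i}\int_{t_i}^{t_{i+1}}Z_u^{(j)}\dd u$ on $(t_i,t_{i+1}]$. This is the orthogonal projection of $Z^{(j)}$ onto the adapted step processes on this grid, so $\bar Z^n\to Z^{(j)}$ in $\cH^2$. Applying \eqref{average} on each interval of the grid, we find
\[
\E\int_0^T\big(|\bar Z^n_u|-C_1\big)^+\dd u\le\E\Big(\max_i|W_{t_{i+1}}-W_{t_i}|\int_0^T|g_u|\dd u\Big).
\]
The right side tends to $0$ by dominated convergence. Hence $|Z^{(j)}|\le C_1$ almost everywhere for each $j$, and $|Z|\le\sqrt k\,C_1$.\qed

\section{Proofs of the results of Section \ref{sec:HR}}

We first compare the two smallness conditions. For $1<m\le2$ we have $C'_m\ge4$. For $m>2$ we have $C'_m\ge\frac m{m-1}\cdot\frac{m(m-1)}2>2$. So \eqref{HRsmall} implies $\kappa(K)<1$ for every $m>1$. Consequently \textbf{(BMO,m)} implies \textbf{(BMO)} with the same $K$. Under \textbf{(H)} and \textbf{(BMO,m)}, Theorem \ref{th:exist} thus gives exactly one solution in $\cS^2\times\cZ^m_{BMO}$.

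\begin{proof}[Proof of Corollary \ref{co:one}]
Apply Theorem \ref{th:bound} to this solution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:two}]
We check \textbf{(BMO,m)}. If $\gamma$ is bounded, it is the case $(\xi',\gamma')=(\xi,\gamma)$ of \textbf{(BMO2,m)}. Otherwise, let $\gamma^n_t$ be the projection of $\gamma_t$ onto the Euclidean ball of radius $n$, and fix $M$. The truncated BSDE with data $(\xi,\gamma^n)$ has second component $Z^{M,n}\in\cB_K$. Its generator differs from $f^M$ by at most a constant times $|\gamma^n-\gamma|^\delta$. The standard $L^2$ estimate for Lipschitz BSDEs \cite[Proposition 2.1]{EPQ97} gives a constant $C_M$, independent of $n$, such that
\[
\|Z^{M,n}-Z^M\|_{\cH^2}^2\le C_M\,\E\int_0^T|\gamma^n_u-\gamma_u|^{2\delta}\dd u\xrightarrow[n\to\infty]{}0.
\]
As $\cB_K$ is closed, $Z^M\in\cB_K$.

So there is exactly one solution $(Y,Z)$ in $\cS^2\times\cZ^m_{BMO}$, and it remains to check its integrability. We have $Z\in\cH^{m^*}$ by \eqref{energy}. Since $\xi\in L^{2m^*}$ and $|f(t,0,0)|\le|\mathbf f(0,0,0)|+D|\gamma_t|^\delta$, Theorem \ref{th:exist} (iii) gives $Y\in\cS^{2m^*}$.
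\end{proof}

\begin{rema}
The proofs of the two theorems are independent of each other. Each $f^M$ satisfies \textbf{(H)} and \textbf{(D)} with the same constants as $f$. Under the assumptions of Corollary \ref{co:one}, Theorem \ref{th:bound} therefore bounds $Z^M$ uniformly in $M$, which is \cite[Proposition 4.1]{HR19}. In that case $(Y^M,Z^M)=(Y,Z)$ for all large $M$.
\end{rema}

\end{document}
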